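\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\d{\mathrm{d}}
\def\G{\mathcal G}
\def\L{\widehat{\mathcal L}}
\def\n{\mathbf n}
\def\Z{\mathcal Z}
\def\A{\mathsf A}
\def\B{\mathsf B}
\def\wt{\operatorname{wt}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf The star graph and the domain Markov property}
\centerline{\large\bf for loop soups of arbitrary intensity}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small

\noindent{\slshape\bfseries Summary.}
A\"id\'ekon's star graph correspondence, and the domain Markov property that follows from it, concern the loop soup on a metric graph at intensity $\frac12$. We find their counterparts at every intensity $\alpha>0$. For $\alpha\ne\frac12$, the correspondence holds if and only if the local time is sent to infinity at each star vertex lying on a cycle. We compute the law of the soup outside an arbitrary subgraph given the occupation field $\L$ inside, and we determine exactly which part of that field is remembered. For $\alpha\neq\frac12$ it consists of the boundary values and of the cycle space, with lengths measured in the metric $\d s/\L(s)$. We also obtain the law of the discrete loops given the whole field, and a switching identity, at every intensity.

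\medskip
\noindent{\slshape\bfseries Keywords.} Loop soup, metric graph, Markov property, Bessel bridges, Villain model.

\medskip
\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60J55, 60K35, 82B20.

}

\section{Introduction}

The loop soup of intensity $\alpha>0$ is the Poisson point process of loops directed by $\alpha$ times the Brownian loop measure. It goes back to Lawler and Werner \cite{LW}, and was developed on graphs by Le Jan \cite{LJ} and on metric graphs by Lupu \cite{L16}. At $\alpha=\frac12$ its occupation field is the square of a Gaussian free field. The loops then satisfy conditional independence properties found by Werner \cite{W16} and A\"id\'ekon \cite{A}, which have been taken further in \cite{W25,LuW}. Less is known at other intensities. On the line, the soup conditioned on its occupation field is described by A\"id\'ekon, Hu and Shi \cite{AHS}. On a general metric graph, Dremaux \cite{Dr} proved that the conditioned loops are singular with respect to the loop measure.

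In this paper we treat all intensities on graphs with cycles. Let $\G=(V,E)$ be a finite connected metric graph, with edge lengths $\rho(e)$ and without self-loops (a self-loop can be cut by a new vertex). One or more additional edges join $\G$ to a sink, where Brownian motion is killed. They are not counted in $E$, and cycles do not use them. We write $\L$ for the occupation field of the soup. An edge is {\it open} if $\L$ does not vanish on it, and {\it closed} otherwise. Paths are unoriented. The {\it trace outside} a subgraph is the collection of the loops which avoid it and of the excursions which the other loops make away from it.

Fix $W\subset V$ and $x\in(0,\infty)^W$. Let $P_x$ be the law of the trace outside $W$, given that $\L(v)=x_v$ for all $v\in W$. The {\it star graph} of \cite{A} is obtained by inserting a new edge, called a {\it star edge}, between each $v\in W$ and each edge incident to $v$. The other end of the star edge is a {\it replica} of $v$. For $y\in(0,\infty)^W$, condition the soup on the star graph to have local time $y_v$ at $v$ and $x_v$ at every replica of $v$, for all $v\in W$, and to have all star edges open. Let $\n_y$ be the resulting law of the trace outside the star edges. Collapsing these edges, we view it as a law on $\G$.

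\begin{theorem}\label{t:star}
Let $W_c$ be the set of vertices of $W$ which lie on a cycle of $\G$.
\begin{enumerate}[(1)]
\item If $\alpha=\frac12$ or $W_c=\emptyset$, then $\n_y=P_x$ for every $y$.
\item Let $\alpha\ne\frac12$. Along a sequence of values of $y$, we have $\n_y\to P_x$ in total variation if and only if $y_v\to\infty$ for every $v\in W_c$. When this condition fails, even the numbers of excursions between replicas do not converge in law to their counterparts under $P_x$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{A} is the case $\alpha=\frac12$, $y\to0$. So the correspondence exists at every intensity, but in general it is found at local time $\infty$. Local time $0$ can be used on a cycle only when $\alpha=\frac12$.

\paragraph{Spatial Markov property}

Define the {\it intrinsic length} of an open edge $e$ by
$$T_e:=\int_e\frac{\d s}{\L(s)}.$$
This is the change of scale used on the line in \cite{AHS}. Write $(a)_n=a(a+1)\cdots(a+n-1)$. With i.i.d.\ standard exponential variables $\xi_j$, set
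$$\lambda_n:=\frac{n(n+2\alpha-2)}2,\qquad \tau_n:=\sum_{j\ge1}\frac{\xi_j}{\lambda_{n+2j}-\lambda_n},$$
\begin{equation}\label{e:w}
w_n(T):=\frac{2^n(\alpha)_n}{n!}\,e^{-\lambda_nT}\,P(\tau_n\le T),\qquad p_T(z):=\sum_{n\ge0}w_n(T)z^n .
\end{equation}

Next consider a monomial $\Phi$ in variables $z_{uv}=z_{vu}$ indexed by pairs of vertices. Draw each factor $z_{uv}$ as a labelled {\it link} between $u$ and $v$. A {\it pairing} $\pi$ matches the link ends two by two at every vertex, which requires an even number $2k_v$ of ends at $v$. It assembles the links into $c(\pi)$ loops. Put
\begin{equation}\label{e:bracket}
\wt(\pi):=\frac{(2\alpha)^{c(\pi)}}{\prod_v2^{k_v}(\alpha)_{k_v}},\qquad \la\Phi\ra:=\sum_\pi\wt(\pi).
\end{equation}
We extend this {\it bracket} linearly to entire functions. For an edge $e$ between $u$ and $v$, $z_e$ stands for $z_{uv}$.

Let $\widetilde\G=(\widetilde V,\widetilde E)$ be any subgraph of $\G$. Its boundary is the set of its vertices incident to an edge outside $\widetilde E$. For distinct $u,v\in\widetilde V$, let $H(u,v)$ be the mass of the excursions from $u$ which stay outside $\widetilde\G$ until they end at $v$. Let $O$ be the set of pairs $b=\{u,v\}$ with $H(u,v)>0$. We regard them as {\it outer edges}. Call $m_b$ the number of excursions of the soup outside $\widetilde\G$ between $u$ and $v$, and put $z^m=\prod_{b\in O}z_b^{m_b}$.

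\begin{theorem}[Domain Markov property]\label{t:markov}
Let $\alpha>0$. Given the occupation field on $\widetilde\G$, with values $x_v$ at the vertices, the law of $m=(m_b)_{b\in O}$ is proportional to
\begin{equation}\label{e:markov}
\prod_{b=\{u,v\}\in O}\frac{\big(2H(u,v)\sqrt{x_ux_v}\big)^{m_b}}{m_b!}\;\Big\la z^m\prod_{e\in\widetilde E\ {\rm open}}p_{T_e}(z_e)\Big\ra .
\end{equation}
Given also $m$, the trace outside $\widetilde\G$ is made of independent parts: a loop soup in the complement of $\widetilde\G$; at each boundary vertex $v$, a Poisson point process of outside excursions from $v$ to $v$ up to local time $x_v$; and $m_b$ independent outside excursions for each $b\in O$.
\end{theorem}

The subgraph need not be connected, and its edges need not be open. One would like to know how much of the information in \eqref{e:markov} is really needed. The next theorem answers this completely.

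Let $\Gamma$ be the graph formed by the outer edges and the open edges of $\widetilde E$. Let $\Gamma^\circ$ be the union of the cycles of $\Gamma$ which contain an outer edge. Let $\Z$ be the group, under symmetric difference, of the {\it even subgraphs} of $\Gamma^\circ$, that is, of the edge sets with even degree at each vertex. For $S\in\Z$, put $T(S)=\sum_{e\in S\cap\widetilde E}T_e$. We call two fields on $\widetilde\G$ {\it similar} if they have the same boundary values and there is a group isomorphism $\psi:\Z\to\Z'$ such that
$$\psi(S)\cap O=S\cap O,\qquad T'(\psi(S))=T(S)\qquad\text{for all }S\in\Z.$$
Here primes refer to the second field.

\begin{theorem}\label{t:minimal}
\begin{enumerate}[(1)]
\item If $\alpha=\frac12$, two fields on $\widetilde\G$ give the same conditional law to the outside trace if and only if they have the same boundary values and the same set $\{S\cap O:S\in\Z\}$.
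\item If $\alpha\ne\frac12$, similar fields give the same conditional law. Conversely, there is a set of fields of probability one within which any two fields giving the same conditional law are similar.
\end{enumerate}
\end{theorem}

Part (1) is essentially contained in \cite{A,W25} and is included for comparison. Part (2) says that, for $\alpha\neq\frac12$, the similarity class is a minimal sufficient statistic. For an open arc of a circle, it consists of the two boundary values and the intrinsic length of the arc. When $\Gamma$ is $3$-connected and $O\neq\emptyset$, it contains the unordered list of all the $T_e$. In particular, Theorem 1.2 of \cite{A} has the following sharp form.

\begin{corollary}\label{c:markov}
Condition on the boundary local times and on all edges of $\widetilde\G$ being open. The outside trace is then independent of the field on $\widetilde\G$ if and only if $\alpha=\frac12$, or no cycle of $\G$ has edges both in and outside $\widetilde E$.
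\end{corollary}

The statements so far use the ambient graph only through Proposition \ref{p:wire} below. They therefore hold, for finite $W$ and $\widetilde\G$, in any transient locally finite metric graph.

\paragraph{The loops given the occupation field}

Let $n_e$ be the number of crossings of $e\in E$, and label these crossings uniformly at random. The loops define a pairing $\pi$ for the monomial $\prod_ez_e^{n_e}$. The couple $(n,\pi)$ encodes the discrete loops.

\begin{theorem}\label{t:loops}
Let $\alpha>0$. Given $\L$, closed edges are not crossed, and $(n,\pi)$ has law
$$\frac1Z\,\wt(\pi)\prod_{e\ {\rm open}}w_{n_e}(T_e),\qquad Z:=\Big\la\prod_{e\ {\rm open}}p_{T_e}(z_e)\Big\ra .$$
\end{theorem}

The paths inside a given edge are then a one-dimensional matter, for which we refer to \cite{AHS} and to Section 3 of \cite{A}. At $\alpha=\frac12$, Theorem \ref{t:loops} gives back the fact, proved in \cite{A} (see also \cite{W25}), that the edges with $n_e$ odd form a uniform even subgraph of the open edges. Here is what replaces this fact in two other situations. Put
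\begin{equation}\label{e:d}
d_0:=1,\qquad d_k:=\frac{(2k+2\alpha-2)(2\alpha-1)_{k-1}}{k!}\quad(k\ge1).
\end{equation}

\begin{corollary}\label{c:loops}
Condition on $\L$.
\begin{enumerate}[(1)]
\item Let $\alpha=1$, orient the loops by fair coins, and let $f_e$ be the net number of crossings of $e$. The law of $f$ is proportional to $\exp(-\frac12\sum_eT_ef_e^2)$ on divergence-free integer flows.
\item Suppose that the open edges contain exactly one cycle, of intrinsic length $T$. Its edges are crossed an odd number of times with probability
$$\sum_{k\ {\rm odd}}d_ke^{-\lambda_kT}\Big/\sum_{k\ge0}d_ke^{-\lambda_kT}.$$
As $T\to\infty$, this tends to $1$, $\frac12$ or $0$ according to whether $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$.
\end{enumerate}
\end{corollary}

When $N=2\alpha\ge2$ is an integer, the bracket is an average over independent uniform spins on the sphere $\mathbb S^{N-1}$, and $p_T$ is the heat kernel of the sphere. Thus $Z$ is the partition function of a Villain $O(N)$ model, as the skew-product decomposition of Brownian motion suggests. For $N=2$, the corresponding representation of the XY model as a mixture of Villain models appears in \cite{AHPS}. Links and pairings are those of the random wire model \cite{BU,QT}, and loop soups conditioned at the vertices serve in \cite{DHY} to define an $O(N)$ model for real $N$. The law of $\tau_n$ comes from Kingman's coalescent \cite{Tav}, which is related to crossing numbers at $\alpha=\frac12$ in Section 10 of \cite{A}. Our formulas hold for the loops themselves and for all real $\alpha$, where there is no sphere. This should be compared with reflection positivity, which by \cite{LJ26} holds on all graphs only when $2\alpha$ is an integer.

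\paragraph{The switching identity}

Fix distinct $u,v\in V$ and local times $x_u,x_v>0$. Take $\widetilde\G=\{u,v\}$ without edges, and put $\beta=2H(u,v)\sqrt{x_ux_v}$. Let $\mathbf P^m$ be the law of the occupation field of the independent parts listed in Theorem \ref{t:markov}, with $m$ excursions between $u$ and $v$.

\begin{corollary}\label{c:switch}
Let $\sigma_{uv}:=Z^{-1}\la z_{uv}\prod_{e\ {\rm open}}p_{T_e}(z_e)\ra$. For every $\alpha>0$ and almost every $(x_u,x_v)$, we have the identity between measures on fields
$$\sum_{l\ge0}\frac{(\frac12)_{l+1}}{(\alpha)_{l+1}}\frac{\beta^{2l+1}}{(2l+1)!}\,\mathbf P^{2l+1}=\sigma_{uv}\sum_{l\ge0}\frac{(\frac12)_l}{(\alpha)_l}\frac{\beta^{2l}}{(2l)!}\,\mathbf P^{2l}.$$
\end{corollary}

The last sum is proportional to the conditional law of $\L$ given $x_u,x_v$. At $\alpha=\frac12$, $\sigma_{uv}$ is the indicator that $u$ and $v$ are joined by open edges, and we recover Werner's switching identity \cite[Theorem 2]{W25}.

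\bigskip
{\bf Organization of the paper.} Section \ref{s:model} recalls how the soup decomposes at a set of vertices. Section \ref{s:edge} studies a single edge, and Section \ref{s:bracket} gives the rules for computing brackets. Theorems \ref{t:markov} and \ref{t:loops} are proved in Section \ref{s:markov}, and Theorem \ref{t:star} in Section \ref{s:star}. Section \ref{s:many} contains the main estimate behind Theorem \ref{t:minimal}: forcing many paths through a network reveals its lattice of integer flows. The proof is completed in Section \ref{s:minimal}.

\section{Decomposition of the loop soup at a set of vertices}\label{s:model}

Local times are occupation densities of standard Brownian motion. The excursions from a vertex which cross a given adjacent edge $e$ thus have mass $1/(2\rho(e))$.

Let $U$ be a finite set of vertices, and stop excursions when they hit $U$ or the sink. Split the excursions between distinct points of $U$ into finitely many {\it channels}. A channel $e$ is a set of excursions between two given points $u\ne v$, stable under time reversal, with mass $H_e>0$ in each direction. Let $h_v$ be the mass of the excursions from $v$ which do not end at $v$. We use the following standard facts, see \cite{LJ,L16}.
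\begin{itemize}
\item The loops avoiding $U$ form a loop soup, independent of the other loops.
\item The sequences of channels used by the other loops form the discrete loop soup of intensity $\alpha$ of the chain which leaves $v$ through $e$ with probability $H_e/h_v$.
\item Given this discrete soup, the $\L(v)$, $v\in U$, are independent gamma variables with shape $k_v+\alpha$ and rate $h_v$. Here $k_v$ is the number of departures from $v$.
\item Given also $\L(v)=x_v$ for $v\in U$, the passages through the channels and the excursions from each $v$ to itself are independent. A passage follows the normalized excursion measure of its channel. The excursions from $v$ to $v$ form a Poisson point process run up to local time $x_v$.
\end{itemize}
Conditional laws given local times are always taken in the version provided by this description. Let $n_e$ be the number of passages through $e$. Label them uniformly, and let $\pi$ be the pairing defined by the loops. For a channel between $u$ and $v$, put $\beta_e=2H_e\sqrt{x_ux_v}$. The next formula is known in various forms \cite{W16,BU,QT}.

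\begin{proposition}\label{p:wire}
The joint law of $(n,\pi,(\L(v))_{v\in U})$ is proportional to
$$\wt(\pi)\prod_e\frac{\beta_e^{n_e}}{n_e!}\prod_{v\in U}x_v^{\alpha-1}e^{-h_vx_v}\,\d x_v .$$
\end{proposition}

\begin{proof}
Order, root and orient the discrete loops uniformly. A given list of $c$ loops, of lengths $l_1,\dots,l_c$, has probability proportional to
$$\frac{\alpha^c}{c!\,l_1\cdots l_c}\prod_eH_e^{n_e}\prod_vh_v^{-k_v}.$$
Labelling divides this by $\prod_en_e!$. A couple $(n,\pi)$ comes from exactly $c!\prod_i(2l_i)$ labelled lists, since we must order its loops and choose a directed first link in each. So its probability is proportional to $(2\alpha)^c\prod_e(H_e^{n_e}/n_e!)\prod_vh_v^{-k_v}$. Multiply by the gamma densities, and use
$$\prod_eH_e^{n_e}\prod_vx_v^{k_v}=\prod_e\beta_e^{n_e}\prod_v2^{-k_v}.\qedhere$$
\end{proof}

\section{An edge with a given number of crossings}\label{s:edge}

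Put $\nu=\alpha-1$. We introduce two upper triangular matrices indexed by $\{0,1,\dots\}$, whose only nonzero entries are, for $j\ge0$,
$$\A(k,k+2j):=\frac{(k+2j)!}{2^{k+2j}\,j!\,(\alpha)_{k+j}},\qquad \B(n,n+2j):=(-1)^j\,\frac{2^n(\alpha)_n}{n!}\,\gamma_{n,j}.$$
Here $\gamma_{n,0}=1$, and $\gamma_{n,j}=(n+\nu+2j)(n+\alpha)_{j-1}/j!$ for $j\ge1$. The entries in column $l$ of either matrix are at most $C^l$ in absolute value, where $C$ depends only on $\alpha$. The power series of the modified Bessel function reads
$$J_k(\beta):=\Gamma(\alpha)(\beta/2)^{-\nu}I_{k+\nu}(\beta)=\sum_n\A(k,n)\frac{\beta^n}{n!}.$$
Neumann's expansion of a power in Bessel functions \cite[\S5.2]{Wat} reads $\beta^n/n!=\sum_k\B(n,k)J_k(\beta)$. Hence $\B\A$ is the identity, and so is $\A\B$ by triangularity.

For an entire function $g(z)=\sum_ng_nz^n$, define
$$\widehat g(k):=\sum_n\A(k,n)g_n,\qquad\text{and put}\qquad P_k(z):=\sum_n\B(n,k)z^n.$$
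Every polynomial satisfies $g=\sum_k\widehat g(k)P_k$, and $\widehat P_k(l)=\mathbf 1_{\{k=l\}}$. The $P_k$ are multiples of Gegenbauer polynomials.

\begin{lemma}\label{l:heat}
For $T>0$, we have $w_n(T)=\sum_k\B(n,k)e^{-\lambda_kT}$ and $\widehat p_T(k)=e^{-\lambda_kT}$.
\end{lemma}

\begin{proof}
Let $r_j=\lambda_{n+2j}-\lambda_n=2j(j+n+\nu)$. The sum of the first $M$ terms of $\tau_n$ has distribution function
$$1-\sum_{j=1}^Me^{-r_jT}\prod_{\substack{i\le M\\ i\ne j}}\frac{r_i}{r_i-r_j}=\sum_{j=0}^M(-1)^j\gamma_{n,j}\,\frac{M(M-1)\cdots(M-j+1)}{(M+n+\alpha)_j}\,e^{-r_jT}.$$
The last fraction lies in $[0,1]$ and tends to $1$. Letting $M\to\infty$ gives the first formula, which is a case of Tavar\'e's \cite{Tav}. The second follows by applying $\A$. The double sum converges absolutely because $\lambda_k$ grows quadratically.
\end{proof}

Note that $w_n(T)>0$, since $\tau_n$ is a sum of independent exponentials with summable means. Note also that $p_T$ is entire.

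Consider an edge of length $\rho$ with local times $x,y>0$ at its ends, and put $\beta=\sqrt{xy}/\rho$. Let $\mathbb Q^n$ be the law of the field on the edge when there are $n$ crossings. By Section \ref{s:model} and the Ray--Knight theorems \cite{L18,RY}, this field is a sum of independent squared Bessel bridges of duration $\rho$:
\begin{itemize}
\item one of dimension $0$ from $x$ to $0$, and a reversed one from $y$ to $0$, for the excursions from the two ends;
\item one of dimension $2\alpha+2n$ from $0$ to $0$, for the inner loops and the crossings.
\end{itemize}

For $\mu>-1$, let $\mathbb B^\mu$ be the law of the squared Bessel bridge of dimension $2\mu+2$ from $x$ to $y$, reflecting at $0$ if $\mu<0$. We need two classical facts.

First, by Pitman and Yor \cite[Theorem 5.8]{PY}, $\mathbb B^\mu$ is the law of the sum of the two bridges of dimension $0$ above and of an independent bridge from $0$ to $0$ of dimension $2\mu+2+4j$. The integer $j$ is random, with law proportional to $(\beta/2)^{2j}/(j!\,\Gamma(j+\mu+1))$. In our notation,
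\begin{equation}\label{e:PY}
J_k(\beta)\,\mathbb B^{k+\nu}=\sum_n\A(k,n)\frac{\beta^n}{n!}\,\mathbb Q^n .
\end{equation}

Second, in restriction to open (that is, positive) paths,
\begin{equation}\label{e:HW}
I_\mu(\beta)\,\mathbb B^\mu=e^{-\mu^2T/2}\,I_0(\beta)\,\mathbb B^0 ,
\end{equation}
where $T$ is the intrinsic length. For $\mu\ge0$ all paths are open and this is the Hartman--Watson relation \cite{Yor}. For $\mu<0$, the process killed at $0$ is an $h$-transform of the process of index $-\mu$, so the left side equals $I_{-\mu}(\beta)\mathbb B^{-\mu}$; see \cite[Chap.~XI]{RY}. Under $\mathbb B^0$, the variable $T$ has a density \cite{Yor}.

On closed paths we use the convention $w_n(T)=\mathbf 1_{\{n=0\}}$.

\begin{proposition}\label{p:edge}
For all $\alpha>0$ and $n\ge0$,
$$\frac{\beta^n}{n!}\,\mathbb Q^n=J_0(\beta)\,w_n(T)\,\mathbb B^\nu .$$
Moreover, the function $g_\beta(z):=\sum_n\frac{\beta^n}{n!}\mathbb Q^n({\rm open})z^n$ satisfies
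\begin{equation}\label{e:r}
r_k(\beta):=\frac{\widehat g_\beta(k)}{\widehat g_\beta(0)}=\frac{I_{|k+\nu|}(\beta)}{I_{|\nu|}(\beta)} .
\end{equation}
\end{proposition}

\begin{proof}
Since $\sum_k|\B(n,k)|J_k(\beta)<\infty$, we may apply $\B$ to \eqref{e:PY}. This gives
$$\frac{\beta^n}{n!}\,\mathbb Q^n=\sum_k\B(n,k)J_k(\beta)\,\mathbb B^{k+\nu},$$
with convergence in total variation. On closed paths only $k=0$ contributes, and $\B(n,0)=\mathbf 1_{\{n=0\}}$. On open paths, \eqref{e:HW} gives $J_k\mathbb B^{k+\nu}=e^{-\lambda_kT}J_0\mathbb B^\nu$, because $2\lambda_k=(k+\nu)^2-\nu^2$. Lemma \ref{l:heat} then yields the first claim. Finally, \eqref{e:PY} shows that
$$\widehat g_\beta(k)=J_k(\beta)\,\mathbb B^{k+\nu}({\rm open})=\Gamma(\alpha)(\beta/2)^{-\nu}I_{|k+\nu|}(\beta).\qedhere$$
\end{proof}

\section{Properties of the bracket}\label{s:bracket}

\begin{lemma}\label{l:bound}
Let $\kappa=\max(2\alpha,1/(2\alpha))$, and let $\Phi$ be a monomial of total degree $l$. Then $0\le\la\Phi\ra\le\kappa^l$, and $\la z_{uv}^2\Phi\ra\le\kappa^5\la\Phi\ra$ for $u\ne v$.
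\end{lemma}

\begin{proof}
There are $\prod_v2^{k_v}(\frac12)_{k_v}$ pairings, and $c(\pi)\le l=\sum_vk_v$. This gives the first bound.

For the second, take a pairing for $z_{uv}^2\Phi$. If the two new links are not matched together at $u$, match them together and match their former partners together. Do the same at $v$, and erase the loop of length two so created. The number of loops has changed by at most $3$. Each pairing for $\Phi$ is obtained $(2k_u+1)(2k_v+1)$ times, while the denominator in \eqref{e:bracket} has lost the factor $(2k_u+2\alpha)(2k_v+2\alpha)$.
\end{proof}

The first bound justifies the extension of the bracket to entire functions.

Suppose for a moment that $N=2\alpha$ is an integer, and let the $S_v$ be independent and uniform on $\mathbb S^{N-1}$. The moment $E[S^{i_1}\cdots S^{i_{2k}}]$ is the number of pairings matching equal indices, divided by $2^k(\alpha)_k$. Consequently
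\begin{equation}\label{e:spin}
\la\Phi\ra=E\big[\Phi\big((S_u\cdot S_v)_{u,v}\big)\big].
\end{equation}
For $N\ge3$, take $\zeta\in\mathbb C^N$ with $\zeta\cdot\zeta=0$ and $\zeta\cdot\bar\zeta=1$. Then $(\zeta\cdot S)^k$ is a spherical harmonic of degree $k$. The same moment formula gives
$$E_{S'}\big[(S\cdot S')^n(\zeta\cdot S')^k\big]=\A(k,n)(\zeta\cdot S)^k,\qquad E|\zeta\cdot S|^{2k}=\frac{k!}{2^k(\alpha)_k}.$$
So $\widehat g(k)$ is the eigenvalue of the kernel $g(S\cdot S')$ on harmonics of degree $k$. In particular $P_k(S\cdot S')$ is the kernel of the projection on this space, and $P_k(1)$ is its dimension $d_k$.

For general $\alpha$, brackets of monomials and entries of $\A$ and $\B$ are rational functions of $\alpha$ with no pole in $(0,\infty)$. {\it A polynomial identity between finitely many of them which holds for all integers $2\alpha\ge3$ therefore holds for all $\alpha>0$.} For instance, $P_k(1)=d_k$ for all $\alpha$.

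Recall that a {\it block} of a graph is either a bridge or a maximal subgraph in which any two edges lie on a common cycle. If a graph is the union of two subgraphs having only the vertices $u,v$ in common, a {\it twist} exchanges $u$ and $v$ in one of them.

\begin{lemma}\label{l:rules}
Let $\alpha>0$, let $\Phi$ be a monomial, and let $g,g_e$ be entire.
\begin{enumerate}[(a)]
\item $\la z_{vv}\Phi\ra=\la\Phi\ra$, and $\la g(z_{uv})\ra=\widehat g(0)$ for $u\ne v$.
\item On any finite graph, $\la\prod_eg_e(z_e)\ra$ factorizes over the blocks and is invariant under twists.
\item Let $u\ne v$. Then $\la P_k(z_{uv})\Phi\ra=0$ if $k$ exceeds the number of link ends of $\Phi$ at $u$. We have $\la g(z_{uv})\Phi\ra=\sum_k\widehat g(k)\la P_k(z_{uv})\Phi\ra$. Moreover $\sum_k\la P_k(z_{uv})\Phi\ra$ is the bracket of $\Phi$ after identification of $u$ with $v$.
\item If $w\notin\{u,v\}$ does not appear in $\Phi$, then
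$$\la P_k(z_{uw})P_l(z_{wv})\Phi\ra=\mathbf 1_{\{k=l\}}\la P_k(z_{uv})\Phi\ra .$$
\item For a cycle $C$, $\la\prod_{e\in C}g_e(z_e)\ra=\sum_kd_k\prod_{e\in C}\widehat g_e(k)$.
\item Let $s\ne s'$. Add to the links of $\Phi$ a number $j$ of free ends at $s$ and $j$ free ends at $s'$. Call a pairing {\rm direct} if it joins every free end at $s$ to a free end at $s'$. Define its weight by \eqref{e:bracket}, where $k_v$ includes the free ends and $c(\pi)$ counts only closed loops. Then
$$\la P_j(z_{ss'})\Phi\ra=d_j\,\frac{2^j(\alpha)_j}{j!}\sum_{\pi\ {\rm direct}}\wt(\pi).$$
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat polynomials. Entire functions are reached by truncation, using Lemma \ref{l:bound} and the bound $|\widehat g(k)|\le\sum_{n\ge k}C^n|g_n|$. We may then assume that $2\alpha\ge3$ is an integer and use \eqref{e:spin}.

Assertion (a) is clear. By rotation invariance, the conditional expectation of a monomial given one spin is constant. Given two spins, it is a polynomial in their scalar product. This proves (b). Assertion (c) is the expansion of $\Phi$ in spherical harmonics of $S_u$. Assertion (d) expresses the orthogonality of the projections, and (e) follows from (d) and $P_k(1)=d_k$.

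For (f), write $E[\Phi\,|\,S_s,S_{s'}]=g(S_s\cdot S_{s'})$. The left side is $d_j\widehat g(j)$. We also have
$$E\big[(\zeta\cdot S_s)^j(\bar\zeta\cdot S_{s'})^j\,\Phi\big]=\widehat g(j)\,\frac{j!}{2^j(\alpha)_j}.$$
Expand this last expectation over pairings. A chain of links with both free ends at the same vertex contributes $\zeta\cdot\zeta=0$ or $\bar\zeta\cdot\bar\zeta=0$. A chain from $s$ to $s'$ contributes $1$. So the expectation is the total weight of the direct pairings.
\end{proof}

Together with Lemma \ref{l:heat}, (c) and (d) show that a factor $p_T(z_{uv})$ may be replaced by $p_{T_1}(z_{uw})p_{T_2}(z_{wv})$, where $w$ is a new vertex and $T_1+T_2=T$. We call this a {\it subdivision}.

Finally, let $\alpha=\frac12$. Then \eqref{e:spin} is an average over signs, and $\A(0,2j)=\A(1,2j+1)=1$ for all $j$. Since $\lambda_0=\lambda_1=0$, Lemma \ref{l:heat} gives
\begin{equation}\label{e:half}
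\sum_{n\ {\rm even}}w_n(T)=\sum_{n\ {\rm odd}}w_n(T)=1,\qquad\text{that is,}\qquad p_T(1)=2,\quad p_T(-1)=0 .
\end{equation}

\section{Proof of Theorems \ref{t:markov} and \ref{t:loops}}\label{s:markov}

Apply Section \ref{s:model} with $U=\widetilde V$. As channels, take the crossings of each $e\in\widetilde E$ and the outside excursions corresponding to each $b\in O$. Given the numbers of passages, the pairing and the local times on $U$, the fields $\ell_e$ on the edges of $\widetilde E$ are independent with laws $\mathbb Q^{n_e}$. They are also independent of the outside trace, which has the description given in Theorem \ref{t:markov}.

By Propositions \ref{p:wire} and \ref{p:edge}, the joint law of $(n,m,\pi,x,\ell)$ is proportional to
\begin{equation}\label{e:master}
\wt(\pi)\prod_{b\in O}\frac{\beta_b^{m_b}}{m_b!}\prod_{e\in\widetilde E}w_{n_e}(T_e)\;\mathbf M(\d x,\d\ell),
\end{equation}
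where
$$\mathbf M(\d x,\d\ell):=\prod_{v\in U}x_v^{\alpha-1}e^{-h_vx_v}\d x_v\prod_{e\in\widetilde E}J_0(\beta_e)\,\mathbb B^\nu(\d\ell_e).$$
The measure $\mathbf M$ does not depend on $(n,m,\pi)$. Summing over $n$ and $\pi$ proves Theorem \ref{t:markov}. Taking $\widetilde\G=(V,E)$, so that $O=\emptyset$, proves Theorem \ref{t:loops}; the fields on the edges to the sink are independent of the rest given $x$. $\Box$

\medskip
We record a consequence of \eqref{e:master} and \eqref{e:HW}. Given $x$ and the set of open edges, the vector of the intrinsic lengths of the open edges has a density.

\begin{proof}[Proof of Corollary \ref{c:loops}]
(1) All edges are open when $\alpha=1$. Orienting the loops cancels the factor $2^{c(\pi)}$. Prescribe the numbers $n_e^\pm$ of crossings in each direction, in such a way that $f=n^+-n^-$ is divergence free. There are $\prod_e\binom{n_e}{n_e^+}\prod_vk_v!$ corresponding oriented pairings, and $(\alpha)_{k_v}=k_v!$. So $(n^+,n^-)$ has weight
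$$\prod_e2^{-n_e}\binom{n_e}{n_e^+}w_{n_e}(T_e)=\prod_e\A(|f_e|,n_e)\,w_{n_e}(T_e).$$
Summing over $n$ for fixed $f$ gives $\prod_e\widehat p_{T_e}(|f_e|)=\prod_ee^{-T_ef_e^2/2}$.

(2) The crossing numbers along the cycle all have the same parity. To force them to be odd, replace $p_{T_e}$ by its odd part on one edge of the cycle. This multiplies $\widehat p_{T_e}(k)$ by $\mathbf 1_{\{k\ {\rm odd}\}}$. Now use Lemma \ref{l:rules}(a), (b), (e). The limit follows from $\lambda_1=\alpha-\frac12$, $d_1=2\alpha$, and $\lambda_k>\max(0,\lambda_1)$ for $k\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:switch}]
Add a new edge $e_0$ between $u$ and $v$, and condition on the local times at $u$ and $v$. For $i\in\{0,1\}$, let $\mu_i$ be the law of the field outside $e_0$, restricted to the event that $e_0$ is crossed $i$ times. By \eqref{e:master} with $\widetilde\G=(V,E)$, we have $\mu_1=\beta_{e_0}\sigma_{uv}\mu_0$. By Proposition \ref{p:wire} with $U=\{u,v\}$,
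$$\mu_i=C\beta_{e_0}^i\sum_m\frac{\beta^m}{m!}\la z_{uv}^{m+i}\ra\,\mathbf P^m,$$
with $C$ independent of $i$. The odd powers of $z_{uv}$ have bracket $0$, and $\la z_{uv}^{2l}\ra=\A(0,2l)=(\frac12)_l/(\alpha)_l$.
\end{proof}

\section{Proof of Theorem \ref{t:star}}\label{s:star}

We work on the star graph, and $\widetilde\G$ is the union of the star edges. The outer edges join distinct replicas. The numbers $\beta_b$, $b\in O$, depend on $x$ but not on $y$. A star edge at $v$ has $\beta_e=\sqrt{x_vy_v}/\rho(e)$. By Proposition \ref{p:wire}, the law of $m$ under $\n_y$ is proportional to
\begin{equation}\label{e:Dy}
D_y(m)\prod_{b\in O}\frac{\beta_b^{m_b}}{m_b!},\qquad\text{where}\quad D_y(m):=\frac{\la z^m\prod_{e\ {\rm star}}g_{\beta_e}(z_e)\ra}{\prod_{e\ {\rm star}}\widehat g_{\beta_e}(0)} .
\end{equation}
The star edges form a forest, so $D_y(0)=1$.

On $\G$, classify the excursions away from $W$ by the edges along which they start and end, that is, by pairs of replicas. Let $D_\infty(m)$ be the bracket of $z^m$ after each replica has been identified with its vertex. Under $P_x$, the law of $m$ is given by \eqref{e:Dy} with $D_\infty$ in place of $D_y$. Indeed, pairs of replicas of distinct vertices are channels, and Proposition \ref{p:wire} applies to them. If $b$ is a pair of replicas of one vertex $v$, then $m_b$ is an independent Poisson variable. Counting both directions, its mean is $2H_bx_v=\beta_b$. This agrees with the rule $z_{vv}=1$ of Lemma \ref{l:rules}(a).

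Given $m$, the trace has the same law under $\n_y$ and under $P_x$. It therefore remains to compare $D_y$ with $D_\infty$. Apply Lemma \ref{l:rules}(c) at each replica in turn. With $C(m,k):=\la z^m\prod_{e\ {\rm star}}P_{k_e}(z_e)\ra$, we obtain the finite sums
\begin{equation}\label{e:finite}
D_y(m)=\sum_kC(m,k)\prod_{e\ {\rm star}}r_{k_e}(\beta_e),\qquad D_\infty(m)=\sum_kC(m,k).
\end{equation}
If $v\notin W_c$, the star edges at $v$ are bridges in the graph formed by the star edges and the outer edges. By Lemma \ref{l:rules}(a), (b), only terms with $k_e=0$ on these edges contribute.

\medskip
{\it Proof of (1).} The last remark settles the case $W_c=\emptyset$. Let $\alpha=\frac12$. For $k\ge2$ we have $|P_k(\pm1)|=|d_k|=0$, so only terms with all $k_e\le1$ contribute. By \eqref{e:r}, $r_0=r_1=1$. Hence $D_y=D_\infty$.

\medskip
{\it Proof of (2).} Suppose that $y_v\to\infty$ for all $v\in W_c$. As $r_k(\beta)\to1$ when $\beta\to\infty$, \eqref{e:finite} gives $D_y(m)\to D_\infty(m)$ for every $m$. The functions $g_\beta$ have nonnegative coefficients, so Lemma \ref{l:bound} gives
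$$D_y(m)\le\kappa^{\frac52\sum_bm_b}\,D_y(m\bmod2).$$
The last factor is bounded along the sequence, uniformly in $m$. By dominated convergence, the weights \eqref{e:Dy} converge in $\ell^1$. This proves the convergence in total variation.

Conversely, suppose that the law of $m$ converges to its law under $P_x$. Dividing by the probability of $m=0$, we get $D_y(m)\to D_\infty(m)$ for every $m$. Extend $D_y$ and $D_\infty$ linearly to polynomials in $(z_b)_{b\in O}$.

Let $v\in W_c$, and take a cycle of the star graph through $v$. Replace each of its passages outside $\widetilde\G$ by the corresponding outer edge. We obtain a cycle $C$, and we put $\Phi=\prod_{b\in C\cap O}P_2(z_b)$. The star edges not in $C$ lead to replicas which are not on $C$. Lemma \ref{l:rules}(a), (b), (e) therefore gives
$$D_y(\Phi)=d_2\prod_{e\in C\ {\rm star}}r_2(\beta_e),\qquad D_\infty(\Phi)=d_2 .$$
Now $d_2=(\alpha+1)(2\alpha-1)\ne0$, so the product tends to $1$. The function $r_2=I_{\alpha+1}/I_{|\alpha-1|}$ is continuous, takes its values in $(0,1)$, and tends to $0$ at $0$. Hence $\beta_e\to\infty$ for every star edge of $C$, and $y_v\to\infty$. $\Box$

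\section{Many paths through a network}\label{s:many}

Consider a block which is not a bridge, and an edge $b$ of it with endpoints $s,s'$. Let $K$ be the connected graph obtained by deleting $b$. Give the edges of $K$ lengths $T_e>0$, and set
$$Y_j:=\Big\la P_j(z_b)\prod_{e\in K}p_{T_e}(z_e)\Big\ra .$$

Fix an orientation of the edges of $K$, and write $(f,g)=\sum_eT_ef_eg_e$ and $\|f\|^2=(f,f)$. A {\it flow of strength $j$} has divergence $j$ at $s$, $-j$ at $s'$ and $0$ elsewhere. Let $\Lambda$ be the group of integer flows of any strength, and $\Lambda_0$ the subgroup of strength $0$. Let $\mathcal V$ be the real span of $\Lambda_0$, and $\Lambda_0^*\subset\mathcal V$ the dual lattice.

The unit electric current $\iota$ is the flow of strength $1$ orthogonal to $\mathcal V$. Put $R=\|\iota\|^2$, so that $(\iota,f)=jR$ for every flow $f$ of strength $j$. Choose $\gamma\in\Lambda$ of strength $1$, and put $\omega=\gamma-\iota\in\mathcal V$. We call the lengths {\it generic} if
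$$\iota_e\ne0\ \text{ for all }e,\qquad\text{and}\qquad(\xi,\omega)\notin\mathbb Z\ \text{ for all }\xi\in\Lambda_0^*\setminus\{0\}.$$

\begin{lemma}\label{l:generic}
Lebesgue-almost all lengths are generic.
\end{lemma}

\begin{proof}
The current is a rational function of the lengths. Give length $\varepsilon$ to the edges of a self-avoiding path from $s$ to $s'$, and length $1$ to the other edges. Since $\iota$ minimizes the energy, it tends to the unit flow along this path as $\varepsilon\to0$. Every edge of $K$ lies on such a path, so no $\iota_e$ vanishes identically.

View $\xi$ as a homomorphism $\Lambda_0\to\mathbb Z$, a notion which does not involve the lengths, and extend it linearly to $\mathcal V$. If $\xi(\gamma-\iota)$ does not depend on the lengths, then $\xi$ vanishes on the difference of any two self-avoiding paths from $s$ to $s'$. By Menger's theorem, any cycle of $K$ is joined to $s$ and $s'$ by two disjoint, possibly trivial, paths. So it is such a difference, and $\xi=0$. Thus for $\xi\neq0$ the rational function $\xi(\gamma-\iota)$ is not constant, and it is an integer only on a null set.
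\end{proof}

From now on the lengths are generic, and we orient the edges so that $\iota_e>0$. This orientation is acyclic, because the potential decreases along it. Let $\mathbf 1$ be the vector with all coordinates equal to $1$. Define on $\mathcal V$ the function
$$\Theta(v):=\sum_{u\in v+\Lambda_0}e^{-\frac12\|u\|^2-\nu(\mathbf 1,u)} .$$
It is continuous, positive and $\Lambda_0$-periodic, hence bounded away from $0$ and $\infty$.

\begin{proposition}\label{p:asymptotics}
There are $c>0$ and $q\in\mathbb R$ such that, as $j\to\infty$,
$$Y_j=c\,d_j\,j^q\,e^{-\frac12Rj^2-\nu(\mathbf 1,\iota)j}\,\big(\Theta(j\omega)+o(1)\big).$$
\end{proposition}

\begin{proof}
Put $a(n)=(\alpha)_n/n!$, so that $a(n)\sim n^\nu/\Gamma(\alpha)$. Expand each $p_{T_e}$ and apply Lemma \ref{l:rules}(f). With $n_e$ links on each edge $e$, we have $\sum_vk_v=j+\sum_en_e$, so the powers of $2$ cancel. We get
\begin{equation}\label{e:Y}
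Y_j=d_j\sum_n\Pi_j(n)\,F_j(n)\,e^{-\sum_e\lambda_{n_e}T_e},
\end{equation}
where the sum is over those $n$ for which all $k_v$ are integers, and
$$\Pi_j(n):=\frac1{\prod_vk_v!}\sum_{\pi\ {\rm direct}}(2\alpha)^{c(\pi)},\qquad F_j(n):=\frac{a(j)\prod_ea(n_e)P(\tau_{n_e}\le T_e)}{\prod_va(k_v)} .$$
Write $n=j\iota+u$. Below, $C$ and $\delta$ denote positive constants which do not depend on $j$ or $n$.

\medskip
{\it The factor $F_j$.} We have $k_v=j\iota(v)+O(\|u\|)$, where $\iota(v)>0$ is the current passing through $v$. Also $P(\tau_n\le T)\to1$ as $n\to\infty$, since $E[\tau_n]\to0$. Let $q$ be $\nu$ times the number of independent cycles of $K$. Then
\begin{equation}\label{e:F}
j^{-q}F_j(n)\le C(1+\|u\|)^C,
\end{equation}
and $j^{-q}F_j(n)$ tends to a constant $c>0$, uniformly for bounded $u$.

\medskip
{\it The exponential.} Since $\lambda_n=\frac12n^2+\nu n$,
\begin{equation}\label{e:energy}
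\sum_e\lambda_{n_e}T_e=\tfrac12Rj^2+\nu(\mathbf 1,\iota)j+j(\iota,u)+\tfrac12\|u\|^2+\nu(\mathbf 1,u).
\end{equation}

\medskip
{\it The factor $\Pi_j$.} In a direct pairing, orient the $j$ chains from $s$ to $s'$, and orient each closed loop in either direction. Summing over these orientations replaces $(2\alpha)^{c(\pi)}$ by $\alpha^{c(\pi)}$. Let $r_e$ be the number of links of $e$ traversed against the orientation of $e$, and $|r|=\sum_er_e$. Then $n-2r$ is a flow of strength $j$, whence
\begin{equation}\label{e:defect}
(\iota,u)=2(\iota,r)\ge\delta|r| .
\end{equation}
By acyclicity, every closed loop contains a reversed link, so $c(\pi)\le|r|$. For given $r$, there are $\prod_e\binom{n_e}{r_e}$ ways to choose the reversed links. There are then at most $\prod_vk_v!$ ways to match incoming with outgoing ends.

\medskip
{\it Main terms.} Suppose that $n$ is itself a flow of strength $j$. Then $(\iota,u)=0$, and \eqref{e:defect} forces $r=0$. Conversely, by acyclicity, every matching of incoming with outgoing ends is direct and has no closed loop. So $\Pi_j(n)=1$.

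For these $n$, the vector $u$ ranges over the points of $j\omega+\Lambda_0$ such that $j\iota+u$ has nonnegative coordinates. This restriction is void for bounded $u$ and large $j$. By \eqref{e:F}, the contribution of large $u$ is small uniformly in $j$. After division by $d_jj^qe^{-\frac12Rj^2-\nu(\mathbf 1,\iota)j}$, these terms of \eqref{e:Y} therefore add up to $c\,\Theta(j\omega)+o(1)$.

\medskip
{\it Other terms.} If $n$ is not a flow of strength $j$, only vectors $r\ne0$ occur. By \eqref{e:defect}, and since $n_e\le C(j+\|u\|)$,
$$\Pi_j(n)\,e^{-j(\iota,u)}\le\sum_{r\ne0}\prod_e\frac{\big(\max(1,\alpha)\,n_e\,e^{-\delta j}\big)^{r_e}}{r_e!}\le Cje^{-\delta j}\,e^{C\|u\|}.$$
The sum of $e^{-\frac12\|u\|^2+C\|u\|}$ over a translate of the integer lattice is bounded, uniformly in the translate. By \eqref{e:F} and \eqref{e:energy}, after the same division these terms add up to $O(je^{-\delta j})$.
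\end{proof}

\begin{proposition}\label{p:lattice}
Let $\alpha\ne\frac12$. Consider two networks as above, with generic lengths, such that $Y_j/Y_0=Y_j'/Y_0'$ for all $j$. Then there is a group isomorphism $\Lambda\to\Lambda'$ which preserves the strength and the norm.
\end{proposition}

\begin{proof}
As $\alpha\ne\frac12$, no $d_j$ vanishes. Divide by $d_j$ and take logarithms in Proposition \ref{p:asymptotics}. The coefficients of $j^2$, $j$ and $\log j$ must be the same for the two networks. In particular $R=R'$, and for some $c_1>0$,
\begin{equation}\label{e:ap}
\Theta(j\omega)-c_1\Theta'(j\omega')\longrightarrow0 .
\end{equation}

The function $\Theta$ is the periodization of a shifted Gaussian. By Poisson summation,
$$\Theta(j\omega)=\sum_{\xi\in\Lambda_0^*}\theta_\xi\,e^{2\pi{\rm i}j(\xi,\omega)},\qquad|\theta_\xi|=\theta_0\,e^{-2\pi^2\|\xi\|^2}>0 .$$
By genericity, the homomorphism $\chi:\xi\mapsto(\xi,\omega)\bmod1$ is injective, and so is $\chi'$. Multiply \eqref{e:ap} by $e^{-2\pi{\rm i}j\phi}$ and take Ces\`aro means, for each $\phi\in\mathbb R/\mathbb Z$. We find that $\chi$ and $\chi'$ have the same image, and that $\theta_\xi=c_1\theta'_{\xi'}$ whenever $\chi(\xi)=\chi'(\xi')$.

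Hence $\varphi=\chi'^{-1}\circ\chi$ is an isomorphism $\Lambda_0^*\to\Lambda_0'^*$. Comparing moduli, we see that it preserves the norm. It extends to an isometry $\mathcal V\to\mathcal V'$, which maps $\Lambda_0$ onto $\Lambda_0'$ by duality. For all $\xi\in\Lambda_0^*$,
$$(\varphi\xi,\omega')\equiv(\xi,\omega)=(\varphi\xi,\varphi\omega)\pmod1 ,$$
so $\omega'-\varphi\omega\in\Lambda_0'$. After changing $\gamma'$ by an element of $\Lambda_0'$, we may assume that $\omega'=\varphi\omega$.

For $j\in\mathbb Z$ and $f\in\Lambda_0$, send $j\gamma+f$ to $j\gamma'+\varphi f$. This isomorphism preserves the strength. It preserves the norm because $\|j\gamma+f\|^2=j^2R+\|j\omega+f\|^2$.
\end{proof}

\section{Proof of Theorem \ref{t:minimal}}\label{s:minimal}

For a field on $\widetilde\G$, put
$$D(m):=\Big\la z^m\prod_{e\in\widetilde E\ {\rm open}}p_{T_e}(z_e)\Big\ra\Big/\Big\la\prod_{e\in\widetilde E\ {\rm open}}p_{T_e}(z_e)\Big\ra .$$
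The denominator is positive, and $D(m)$ grows at most exponentially by Lemma \ref{l:bound}. The law of the outside trace determines each boundary value $x_v$, through the intensity of the excursions from $v$ to $v$. By Theorem \ref{t:markov}, two fields give the same conditional law if and only if they have the same boundary values and the same function $D$. Note also that $\Gamma^\circ$ is the union of the blocks of $\Gamma$ which contain an outer edge and are not bridges.

\paragraph{The case $\alpha=\frac12$}
The bracket of a monomial is $1$ if all degrees are even, and $0$ otherwise. By \eqref{e:half}, the numerator of $D(m)$ counts the even subgraphs $S$ of $\Gamma$ with $S\cap O=\{b:m_b\text{ odd}\}$. They form either the empty set or a coset of the subgroup counted by the denominator. So $D(m)=1$ if $\{b:m_b\text{ odd}\}\in\{S\cap O:S\in\Z\}$, and $D(m)=0$ otherwise. This proves (1).

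\medskip
From now on, $\alpha\ne\frac12$.

\paragraph{Similar fields give the same law}
We use Whitney's theorem \cite{Wh}. It states that a bijection between the edges of two graphs which preserves cycles in both directions can be realized by finitely many twists, gluings of two components at a vertex, and inverses of such gluings.

The next lemma is close to the Torelli theorem for graphs \cite{CV}. The argument with characters is the usual proof of the MacWilliams equivalence theorem for codes \cite{WW}.

\begin{lemma}\label{l:whitney}
Consider two graphs with positive edge lengths $T_e$. If there is a length-preserving isomorphism between their groups of even subgraphs, then $\la\prod_ep_{T_e}(z_e)\ra$ has the same value for both.
\end{lemma}

\begin{proof}
Bridges contribute $\widehat p_T(0)=1$ and can be deleted. Identify the two groups. Each edge $e$ defines a nontrivial character $\chi_e(S)=(-1)^{\mathbf 1_{\{e\in S\}}}$, and the length of $S$ is $\frac12\sum_eT_e(1-\chi_e(S))$. By uniqueness of Fourier coefficients, the edges carrying a given character have the same total length in the two graphs.

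After subdivisions, which do not change the bracket, there is thus a bijection between the edges which preserves lengths and characters. It maps even subgraphs onto even subgraphs. It therefore maps cycles onto cycles, since these are the minimal nonempty even subgraphs. Whitney's theorem and Lemma \ref{l:rules}(b) conclude the proof.
\end{proof}

Take two similar fields. The set $O^\circ=\bigcup_{S\in\Z}(S\cap O)$ is the same for both, and the other outer edges are bridges of $\Gamma$ and of $\Gamma'$. By factorization over blocks,
$$D(m)=\frac{G(m)}{G(0)}\prod_{b\notin O^\circ}\la z_b^{m_b}\ra,\qquad G(m):=\Big\la\prod_{b\in O^\circ}z_b^{m_b}\prod_{e\in\Gamma^\circ\cap\widetilde E}p_{T_e}(z_e)\Big\ra .$$
Give arbitrary lengths $t_b>0$ to the edges of $O^\circ$. The isomorphism $\psi$ then preserves total lengths, and Lemma \ref{l:whitney} gives
\begin{equation}\label{e:lin}
\sum_{(m_b)_{b\in O^\circ}}\big(G(m)-G'(m)\big)\prod_{b\in O^\circ}w_{m_b}(t_b)=0\qquad\text{for all }t.
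\end{equation}

Since $\alpha\ne\frac12$, the $\lambda_n$ are distinct. Suppose that $\sum_nc_nw_n(t)=0$ for all $t$, where $c_n$ grows at most exponentially. If some $c_n$ is nonzero, choose the one, $c_{n_0}$, with the smallest $\lambda_{n_0}$. Multiply by $e^{\lambda_{n_0}t}$ and let $t\to\infty$. By \eqref{e:w} we get $c_{n_0}=0$, a contradiction. So all $c_n$ vanish. Applying this to \eqref{e:lin}, one variable at a time, gives $G=G'$. Hence $D=D'$.

\paragraph{Fields giving the same law are similar}
Give lengths $t=(t_b)_{b\in O}$ to the outer edges. Call a field {\it good} if, for almost every $t$ and every $b\in O\cap\Gamma^\circ$, the block of $b$ with $b$ deleted has generic lengths. By Lemma \ref{l:generic}, Fubini's theorem and the existence of a density for $(T_e)$, the field is almost surely good.

Take two good fields with $D=D'$, and fix $b\in O$. The numbers
$$\Big\la P_j(z_b)\prod_{c\in O\setminus\{b\}}p_{t_c}(z_c)\prod_{e\in\widetilde E\ {\rm open}}p_{T_e}(z_e)\Big\ra,\qquad j\ge0,$$
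divided by their value at $j=0$, are determined by $D$ and $t$. If $b$ is a bridge, they vanish for $j\ge1$. Otherwise, by factorization, they are the ratios $Y_j/Y_0$ of the block of $b$. For almost every $t$, these are nonzero for large $j$ by Proposition \ref{p:asymptotics}. So $b$ is a bridge for both fields or for neither.

Suppose that it is a bridge for neither. We identify the group $\Lambda$ of Section \ref{s:many} with the group of divergence-free integer flows on the block of $b$, the strength being $\pm f_b$. Flows are extended by $0$ outside their block. For almost every $t$, Proposition \ref{p:lattice} provides an isomorphism $\Psi:\Lambda\to\Lambda'$ such that, for all $f$, we have $(\Psi f)_b^2=f_b^2$ and
$$\sum_{e\in\widetilde E\ {\rm open}'}T_e'(\Psi f)_e^2+\sum_{c\in O\setminus\{b\}}t_c(\Psi f)_c^2=\sum_{e\in\widetilde E\ {\rm open}}T_ef_e^2+\sum_{c\in O\setminus\{b\}}t_cf_c^2 .$$
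There are only countably many isomorphisms, so one of them works for a set of $t$ of positive measure. Both sides are affine in $t$. For this $\Psi$, therefore,
\begin{equation}\label{e:Psi}
(\Psi f)_c^2=f_c^2\quad\text{for all }c\in O,\qquad\sum_{e\in\widetilde E\ {\rm open}'}T'_e(\Psi f)_e^2=\sum_{e\in\widetilde E\ {\rm open}}T_ef_e^2 .
\end{equation}
In particular, the blocks of $b$ in $\Gamma$ and in $\Gamma'$ contain the same outer edges. Taking the direct sum over blocks, we obtain an isomorphism $\Psi$ between the groups of divergence-free integer flows of $\Gamma^\circ$ and of $\Gamma'^\circ$ which satisfies \eqref{e:Psi}.

The map $f\mapsto\{e:f_e\text{ odd}\}$ identifies the first of these groups, taken modulo $2$, with $\Z$. So $\Psi$ induces an isomorphism $\psi:\Z\to\Z'$, and \eqref{e:Psi} gives $\psi(S)\cap O=S\cap O$. Finally, $T(S)$ is the minimum of $\sum_{e\in\widetilde E\ {\rm open}}T_ef_e^2$ over the flows $f$ mapped to $S$. Indeed $|f_e|\ge1$ on $S$, and an Eulerian orientation of $S$ attains the bound. By \eqref{e:Psi}, $T'(\psi(S))=T(S)$. The two fields are similar, and Theorem \ref{t:minimal} is proved. $\Box$

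\begin{proof}[Proof of Corollary \ref{c:markov}]
When all edges of $\widetilde E$ are open, $\Gamma$ is deterministic. This settles the case $\alpha=\frac12$.

A cycle of $\G$ with edges both in and outside $\widetilde E$ gives a cycle of $\Gamma$ meeting both $\widetilde E$ and $O$. Conversely, take such a cycle of $\Gamma$, and replace its outer edges by paths outside $\widetilde\G$. The resulting closed walk passes exactly once through each of its edges in $\widetilde E$, so it contains a cycle through such an edge. These edges form a forest, so that cycle also has an edge outside $\widetilde E$.

If there is no such cycle, then $\Gamma^\circ$ has only outer edges, and all open fields with the same boundary values are similar. If there is one, then $\sum_{S\in\Z}T(S)$ is a nonzero linear combination of the $T_e$. It is invariant under similarity, and it has no atom given the boundary values. By Theorem \ref{t:minimal}(2), the conditional law of the outside trace is then not a function of the boundary values when $\alpha\ne\frac12$.
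\end{proof}

\end{document}
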